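\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{HPthm}{Theorem of Henkin and Polyakov}

\begin{document}
\title[Hodge-type decomposition on projective schemes]
{Explicit Hodge-type decomposition on arbitrary projective schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

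\begin{abstract}
We give an explicit Hodge-type decomposition of $\dbar$-closed residual currents on any closed
subscheme of $\C\P^n$, and more generally with coefficients in any coherent sheaf. The projection
picks one real algebraic form in each cohomology class, and the solution operator is smooth across
the singularities. It satisfies H\"older and Sobolev estimates with a gain of one derivative, which
are uniform under flat degenerations that preserve the dimensions of the cohomology groups.
\end{abstract}

\maketitle

\section{Introduction.}\label{Introduction}

The purpose of this article is to remove all assumptions on the variety from the following
constructive version of the Hodge theorem \cite{HP2}, and to make its conclusion hold in the class
of smooth forms, with estimates.

\begin{HPthm}
Let $V\subset\C\P^n$ be a reduced complete intersection and let $1\le q\le\dim V$. Explicit integral
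operators $I_q$, $L_q$ decompose each $\dbar$-closed residual $(0,q)$-current $\phi$ of homogeneity
zero on $V$ as
$$\phi=\dbar I_q[\phi]+L_q[\phi],$$
where $I_q[\phi]$ is a current on $V$. The operator $L_q$ has finite rank and real analytic values,
it is zero for $q<\dim V$, and its kernel consists of the $\dbar$-exact currents.
\end{HPthm}

This theorem leaves two problems. The first is to treat other varieties, which may have cohomology
in every degree. Arbitrary homogeneity is covered in \cite{HP3}, and the extension to locally
complete intersections is proposed in both \cite{HP2} and \cite{HP3}. The second is that
$I_q[\phi]$ is shown to be smooth only away from a subvariety containing the singular locus. So the
solution is not an object of the same kind as $\phi$, and it is not estimated.

The closest subsequent work is that of Andersson \cite{An1}, who constructed global Koppelman
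formulas on every projective subscheme of pure dimension. As in the local theory of \cite{AS,AL},
his solutions are currents which are allowed to be singular at the singular points. It follows
non-constructively from Malgrange's flatness theorem \cite{Ma} that smooth solutions exist when the
cohomology class vanishes. Continuous linear division of smooth functions goes back to Bierstone
and Schwarz \cite{BS}. An integral formula for such division is given in \cite{An2}; there the
$C^\infty$ version involves a choice depending on the function being divided, and the $C^k$ version
loses derivatives.

To state our solution of both problems we need some definitions. Let $\cJ\subset\cO^N$ be a
coherent subsheaf on $\C\P^n$, let $\ell\in\Z$, and put
\begin{equation}\label{Sheaf}
\cF=(\cO^N/\cJ)\otimes\cO(\ell).
\end{equation}
Every coherent sheaf has this form. For $N=1$ we get $\cO_V(\ell)$, where $V$ is any closed
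subscheme, possibly non-reduced, of mixed dimension, or with embedded components. Taking
$\cF=\Omega^p_V(\ell)$ covers $(p,q)$-forms.

Let $\cQ$ be the set of all subsheaves of $\cO^N$ with the same Hilbert polynomial as $\cJ$. We fix
$r\ge1$ such that all of them are $r$-regular, that is,
\begin{equation}\label{Regular}
H^j(\C\P^n,\cJ(k))=0\quad\text{for } j\ge1,\ k\ge r-j,\ \cJ\in\cQ .
\end{equation}
By the theorems of Grothendieck and Mumford (see \cite{Ni}), such an $r$ exists, the space
$J_r=H^0(\C\P^n,\cJ(r))$ generates $\cJ(r)$, and the map $\cJ\mapsto J_r$ identifies $\cQ$ with a
compact subset of a Grassmannian. For $N=1$ one can take for $r$ the Gotzmann number of the Hilbert
polynomial \cite{Gz}. For a hypersurface or a plane curve this number is the degree.

Let $P_1,\dots,P_m$ be a basis of $J_r$. Denote by $F^{(\alpha)}_k=P_k/z_\alpha^r$ the corresponding
polynomials in the affine coordinates of $U_\alpha=\{z_\alpha\ne0\}$, and fix a partition of unity
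$\{\vartheta_\alpha\}$ subordinate to $\{U_\alpha\}$. For smooth forms $\Omega_k$ with values in
$\cO(\ell-r)$ we write $P\cdot\Omega=\sum_kP_k\Omega_k$.

A {\it residual current} with coefficients in $\cF$ is a $C^\infty$ form $\Phi$ of type $(0,q)$ on
$\C\P^n$ with values in $\cO(\ell)^N$, taken modulo the forms $P\cdot\Omega$. It is
{\it $\dbar$-closed}, and we write $\Phi\in\cZ^q$, if
\begin{equation}\label{Closed}
\dbar\Phi=P\cdot\Omega
\end{equation}
with a smooth $\Omega$. It is {\it $\dbar$-exact} if $\Phi=\dbar\Psi+P\cdot\Theta$ with smooth $\Psi$
and $\Theta$. The collections $\{\Phi_\alpha\}$ used in \cite{HP2} correspond to the forms
$\Phi=\sum\vartheta_\alpha\Phi_\alpha$.

Throughout, $\|\cdot\|_s$ is the norm of $X^s$, where $X^s$ is either the H\"older--Zygmund scale
$C^s_*$ or a Sobolev scale $W^{s,p}$ of Bessel potentials, $1<p<\infty$. We measure $\Omega$ by
\begin{equation}\label{Bracket}
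[\Omega]_s=\sum_{\alpha}\sum_{|\gamma|\le r}
\Big\|\vartheta_\alpha\sum_k\frac{\partial^\gamma F_k^{(\alpha)}}{\gamma!}\,\Omega_k
\Big\|_{s-|\gamma|}.
\end{equation}
This norm depends only on $\sum P_k\otimes\Omega_k$, and $[\Omega]_s\le C\|\Omega\|_s$.

\begin{theorem}\label{Main}
Let $\cF$ be any coherent sheaf as in \eqref{Sheaf}, and let $0\le q\le n$. The linear operators
$I_q$, $L_q$, $\Theta_q$ defined on $\cZ^q$ by formula \eqref{Operators} below $(I_0=0)$ have the
following properties.
\begin{itemize}
\item[(i)] For $\Phi\in\cZ^q$ the forms $I_q[\Phi]$, $L_q[\Phi]$, $\Theta_q[\Phi]$ are $C^\infty$ on
all of $\C\P^n$, and
\begin{equation}\label{Decomposition}
\Phi=\dbar I_q[\Phi]+L_q[\Phi]+P\cdot\Theta_q[\Phi].
\end{equation}
\item[(ii)] $L_q:\cZ^q\to\cZ^q$ is a projection of rank $\dim H^q(\C\P^n,\cF)$, and $L_q[\Phi]=0$ if
and only if $\Phi$ is $\dbar$-exact. On the unit sphere of $\C^{n+1}$ the coefficients of
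$L_q[\Phi]$ are polynomials in $z,\bar z$.
\item[(iii)] For every $s>r+2(n-q)-1$ and every $\Omega$ satisfying \eqref{Closed},
\begin{equation}\label{Estimate}
\|I_q[\Phi]\|_{s+1}+\|L_q[\Phi]\|_s+\big[\Theta_q[\Phi]\big]_s
\le C\big(\|\Phi\|_s+[\Omega]_{s-1}\big).
\end{equation}
\item[(iv)] One constant $C$ serves for all $\cJ$ in any compact subset of $\cQ$ on which the
dimensions of the groups $H^j(\C\P^n,\cF)$ are constant. If $\ell\ge r-1$, one constant serves for
all $\cJ\in\cQ$.
\end{itemize}
\end{theorem}

The right-hand side of \eqref{Estimate} involves both forms that occur in \eqref{Closed}. The next
theorem gives estimates in terms of $\Phi$ alone.

\begin{theorem}\label{Tame}
Let $s>r+2(n-q)-1$ and $\Phi\in\cZ^q$.
\begin{itemize}
\item[(i)] For every $\cF$ there is a number $c$, independent of $s$, such that
$\|I_q[\Phi]\|_{s+1}\le C_s\|\Phi\|_{s+c}$.
\item[(ii)] Let $\cF=\cO_V(\ell)$, where $V$ is any hypersurface of degree $r$, reduced or not. If
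$s$ is an integer and $p\neq2$, then
$$\|I_q[\Phi]\|_{W^{s+1,p}}\le C\,\|\Phi\|_{W^{s,p}},$$
where $C$ depends only on $n,r,\ell,s,p$.
\end{itemize}
\end{theorem}

The lower bound on $s$ in Theorem~\ref{Main} is sharp in its dependence on $r$, up to an additive
constant. Also, $I_q$ acts on forms representing residual currents, and this cannot be avoided.

\begin{theorem}\label{Sharp}
Let $n=3$, $\cF=\cO_V$ and $X^s=C^s_*$. Consider any linear operators with properties {\rm(i)} and
{\rm(ii)} of Theorem~\ref{Main}.
\begin{itemize}
\item[(i)] If $V=\{z_3=z_1^r-z_2^r=0\}$ with $r\ge4$, and $q=1$, then \eqref{Estimate} fails for
every $s$ with $0<s<r-3$.
\item[(ii)] If $V=\{z_1z_2=0\}$, $r=2$, $q=2$, and \eqref{Estimate} holds for one non-integer $s>3$,
then the residual current of $I_2[\Phi]$ is not determined by the residual current of $\Phi$.
\end{itemize}
\end{theorem}

{\bf Remark 1.} For a complete intersection the polynomials $P_k$ annihilate the Coleff--Herrera
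current. Hence \eqref{Decomposition} implies an equality of currents as in \cite{HP2}, in which the
solution is now itself a residual current on all of $V$. If \eqref{Closed} is written with other
generators of $\cJ$, such as the defining polynomials of $V$, then \eqref{Estimate} holds with the
ordinary norm $\|\cdot\|_{s-1}$ of their coefficients, since these generators are smooth
combinations of the $P_k$.

{\bf Remark 2.} Apart from fixed cutoff functions, the operators depend only on the space $J_r$.
They are finite compositions of Koppelman integrals on $\C\P^n$, finite matrices, and one division
operator $D$. Unlike the operators in \cite{HP2}, $D$ is not a single integral. It is a series whose
terms are obtained by convolution and by the method of least squares. No resolution of singularities
is used. For $L_q$ there is also the finite residue formula \eqref{Residue}.

{\bf Remark 3.} The main point of the proof is that $D$ loses no derivatives in suitable norms
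(Proposition~\ref{Division}). The reason is that all affine magnifications of $\cJ$ belong to the
compact set $\cQ$. The resolution in Lemma~\ref{Resolution} is Beilinson's \cite{Be}, and
Section~\ref{Projection} uses the homological perturbation lemma \cite{Cr}. Lemma~\ref{Uniform} is a
form of Douady's argument with privileged polydiscs \cite{Do}. Uniform holomorphic division for a
compact family of rescaled polynomial data is also used, for a different purpose, in \cite{DFT}.

{\bf Remark 4.} We do not know whether one can have $c=0$ in Theorem~\ref{Tame}(i) for every $\cF$.

\section{A linear resolution and integral formulas on $\C\P^n$.}\label{Formulas}

In this section we replace $\cF$ by a complex of sums of line bundles, on which integral formulas
are available. Let $S_k$ be the space of forms of degree $k$ in $\zeta_0,\dots,\zeta_n$, so that
$J_r\subset S_r^N$. Put $W_0=\widehat W_0=\C^N$, and for $i\ge1$
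$$\widehat W_i=\Lambda^{i-1}S_1\otimes S_r^N,\qquad
W_i=\ker\big(\Lambda^{i-1}S_1\otimes J_r\to\Lambda^{i-2}S_1\otimes S_{r+1}^N\big),$$
where the arrow is the Koszul differential. Thus $W_1=J_r$, and $W_i=0$ for $i>n+1$. Set
$$E_0=W_0\otimes\cO(\ell),\qquad E_i=W_i\otimes\cO(\ell-r-i+1)\quad(i\ge1).$$
For $z\in\C^{n+1}=S_1^*$ let $f(z):\widehat W_i\to\widehat W_{i-1}$ be evaluation at $z$ if $i=1$,
and contraction of the exterior factor with $z$ if $i\ge2$. In particular
$f(\sum P_k\otimes\Omega_k)=P\cdot\Omega$. We regard $\Omega$ as the $E_1$-valued form
$\sum P_k\otimes\Omega_k$.

\begin{lemma}\label{Resolution}
The sequence of algebraic sheaves
\begin{equation}\label{Complex}
0\to E_{n+1}\xrightarrow{f}\cdots\xrightarrow{f}E_1\xrightarrow{f}E_0\to\cF\to0
\end{equation}
is exact. The subspaces $W_i\subset\widehat W_i$ depend continuously on $\cJ\in\cQ$.
\end{lemma}
\begin{proof}
Let $\cG=\cJ(r)$. The Koszul complex gives a left resolution of $\Omega^a_{\C\P^n}(a)$ by the bundles
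$\Lambda^{a+1+j}S_1\otimes\cO(-1-j)$, $j\ge0$. By \eqref{Regular} we have
$H^{b+j}(\cG(-1-j))=0$ for $b\ge1$. Hence $\Omega^a_{\C\P^n}(a)\otimes\cG$ has no higher cohomology.
The other half of the Koszul complex shows that its space of sections is $W_{a+1}$.

The bundles $\Omega^a_{\C\P^n}(a)\boxtimes\cO(-a)$, with contraction by $z$, resolve the structure
sheaf of the diagonal in $\C\P^n_\zeta\times\C\P^n_z$. All these sheaves are flat over the first
factor, so the resolution stays exact after tensoring with $\cG$ on that factor. By the vanishing
just proved, its direct image on the second factor is a resolution of $\cG$ by the bundles
$W_{a+1}\otimes\cO(-a)$. Twisting by $\cO(\ell-r)$ gives \eqref{Complex}.

Finally, $\dim W_{a+1}$ is an Euler characteristic determined by the Hilbert polynomial. A kernel of
constant dimension depends continuously on the map, and so on $J_r$.
\end{proof}

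We next introduce norms adapted to \eqref{Complex}. In the chart $U_0$ we write $z=(1,y)$ and
trivialize $\cO(k)$ by $z_0^k$. Consider the basis
$$e_0=\zeta_0,\qquad e_k(y)=\zeta_k-y_k\zeta_0\quad(k=1,\dots,n)$$
of $S_1$. Exterior and symmetric products of these forms, together with the standard basis of
$\C^N$, give a {\it moving frame} $\{e_\mu(y)\}$ of $\widehat W_i$. The {\it weight} $|\mu|$ is the
number of factors taken from $e_1,\dots,e_n$. It is zero for $i=0$ and at most $r+i-1$ for $i\ge1$.
Since $e_0$ equals $1$ at $z$ and the other $e_k(y)$ vanish there, {\it the matrix of $f$ in the
moving frame is constant and preserves weights}. Since $e_k(y')=e_k(y)+(y_k-y_k')e_0$, we have
\begin{equation}\label{Shift}
e_\mu(y')=e_\mu(y)+\sum_{|\lambda|<|\mu|}c_{\lambda\mu}(y-y')\,e_\lambda(y),
\end{equation}
where $c_{\lambda\mu}$ is a homogeneous polynomial of degree $|\mu|-|\lambda|$.

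For a $\widehat W_i$-valued function or form $\Psi=\sum\Psi_\mu e_\mu$ on $\C^n$ put
$$\|\Psi\|_{(t)}=\sum_\mu\|\Psi_\mu\|_{t-|\mu|}.$$
On $\C\P^n$ put $\|\Psi\|_{(t)}=\sum_\alpha\|\vartheta_\alpha\Psi\|_{(t)}$, using the moving frame of
each chart. The span of the $e_\mu(y)$ with $|\mu|\ge k$ does not depend on the chart, because it is
spanned by the products with at least $k$ linear factors vanishing at the given point. So the
transition matrices are triangular, and the norms of different charts are equivalent on compact
parts of their overlaps. We have $\|\cdot\|_{(t)}=\|\cdot\|_t$ on $E_0$. By Taylor's formula,
$\|\cdot\|_{(t)}=[\,\cdot\,]_t$ on $E_1$. As the moving frame is holomorphic,
\begin{equation}\label{Trivial}
\|f\Psi\|_{(t)}+\|\dbar\Psi\|_{(t-1)}\le C\|\Psi\|_{(t)}.
\end{equation}

Homotopy formulas on $\C\P^n$ go back to \cite{HP1}. We use the weighted Koppelman formula of
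\cite{Go} (see also \cite{An1}). Let
$$\mathsf a=\frac{z\cdot\bar\zeta}{|\zeta|^2}
-\frac1{2\pi i}\,\dbar\,\frac{\bar\zeta\cdot d\zeta}{|\zeta|^2},\qquad
\mathsf b=\frac1{2\pi i}\,
\frac{|\zeta|^2\,\bar z\cdot d\zeta-(\bar z\cdot\zeta)\,\bar\zeta\cdot d\zeta}
{|\zeta|^2|z|^2-|\bar\zeta\cdot z|^2}.$$
For $k\ge-n$ let $K_0$ and $\Pi$ be the integral operators on $\cO(k)$-valued $(0,*)$-forms whose
kernels are, up to sign,
\begin{equation}\label{Kernels}
\Big(\mathsf a^{n+k}\wedge\sum_{j=0}^{n-1}\mathsf b\wedge(\dbar\mathsf b)^j\Big)_{n,n-1}
\qquad\text{and}\qquad(\mathsf a^{n+k})_{n,n}.
\end{equation}
The Koppelman formula states that $1=\dbar K_0+K_0\dbar+\Pi$. Here $\Pi$ is the Bergman projection
onto holomorphic sections for $k\ge0$, and $\Pi=0$ for $-n\le k<0$. For $k<-n$ we take the
transposes of the operators for $\cO(-k-n-1)$ under the Serre pairing. In all cases $\Pi$ is a
projection of finite rank with smooth kernel, and $\dbar\Pi=\Pi\dbar=0$. Put
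$$K_1=(1-\Pi)K_0(1-\Pi),\qquad K=K_1\dbar K_1 .$$
On forms with values in $\widehat W_i\otimes\cO(k)$ these operators act as the identity on the factor
$\widehat W_i$. So they preserve $E_i$-valued forms.

\begin{proposition}\label{Koppelman}
The operator $K$ commutes with the action of $SU(n+1)$ on $\cO(k)$-valued forms, and
\begin{equation}\label{Side}
1=\dbar K+K\dbar+\Pi,\qquad K^2=K\Pi=\Pi K=0.
\end{equation}
For all real $t$ we have $\|K\Psi\|_{(t+1)}\le C\|\Psi\|_{(t)}$.
\end{proposition}
\begin{proof}
The kernels \eqref{Kernels} are invariant. We have $\dbar K_1+K_1\dbar=1-\Pi$ and
$K_1\Pi=\Pi K_1=0$. Hence $\dbar K_1\dbar=\dbar$ and $\dbar K_1^2=K_1^2\dbar$, which gives
\eqref{Side}.

In a chart, $\mathsf b\wedge(\dbar\mathsf b)^j$ is a smooth form vanishing on the diagonal, divided
by the $(j+1)$-st power of a smooth function comparable to $|y-y'|^2$. So the kernel of $K_0$
satisfies $|\nabla_y^a\nabla_v^bK_0(y,y+v)|\le C_{ab}|v|^{1-2n-b}$ for small $v$. Thus $K_0$, and
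with it $K$, is a pseudodifferential operator of class $S^{-1}_{1,0}$.

Away from the diagonal the kernel of $K$ is smooth. Near it, \eqref{Shift} shows that the matrix of
$K$ in the moving frame has diagonal entries $K$, and entries with kernels
$c_{\lambda\mu}(y-y')K(y,y')$ for $|\lambda|<|\mu|$. The latter have order $-1-|\mu|+|\lambda|$, so
they map $X^{t-|\mu|}$ to $X^{t+1-|\lambda|}$.
\end{proof}

\section{Division operator.}\label{DivisionSection}

In this section we solve the equation $f\Omega=\Psi$ by a linear formula, with no loss in the norms
$\|\cdot\|_{(t)}$. All constants are independent of $\cJ\in\cQ$. Until the last step we work with
functions on $U_0=\C^n$.

Give $\widehat W_i$ the Hermitian norm in which the basis $\{e_\mu(0)\}$ is orthonormal. For a
series $g=\sum g_{\beta\gamma}u^\beta\bar u^\gamma$ with coefficients in $\widehat W_i$ and for
$1\le\tau<\infty$ put
$$|g|_\tau^2=\sum|g_{\beta\gamma}|^2\tau^{2|\beta|+2|\gamma|},\qquad
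|g|_\infty^2=\sum|g_{\beta\gamma}|^2\,\beta!\,\gamma!\,.$$
Then $|g|_\tau\le C_\tau|g|_\infty$. Let $H_\tau(W_i)$ be the Hilbert space of series with
coefficients in $W_i$ and $|g|_\tau<\infty$. We begin with division of such series.

\begin{lemma}\label{Uniform}
For each finite $\tau$ there are a finite $\tau'>\tau$ and a constant $C$ with the following
property. For every $\cJ\in\cQ$ there are linear maps $h:H_{\tau'}(W_{i-1})\to H_\tau(W_i)$, $i\ge1$,
of norm at most $C$, such that
\begin{equation}\label{Homotopy}
fh+hf=1\quad\text{on } H_{\tau'}(W_i),\ i\ge1.
\end{equation}
\end{lemma}
\begin{proof}
Since $f$ is holomorphic, we may act separately on the coefficient of each $\bar u^\gamma$. So it is
enough to treat holomorphic series. For a polyradius $\varrho$ let $B_\varrho$ be the Banach algebra
of series with the norm $\sum|g_\beta|\varrho^\beta$.

Fix $\cJ^0\in\cQ$. For each $i\ge1$ choose a basis of $W_{i-1}$. Order the terms of
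$\C[u]\otimes W_{i-1}$ first by the basis vector and then lexicographically, and take a Gr\"obner
basis of the submodule $f(\C[u]\otimes W_i)$. Choose $\varrho_1\gg\dots\gg\varrho_n\gg\tau$, the same
for all $i$, and then weights for the basis vectors, so that in each element of these Gr\"obner bases
the leading term has at least twice the total norm of the other terms.

Run the division algorithm termwise, always using the first element whose leading term divides the
given term. Each step replaces a term by terms of at most half its norm. We therefore get linear maps
$\sigma:\C[u]\otimes W_{i-1}\to\C[u]\otimes W_i$, bounded in the $B_\varrho$-norms, with
$f\sigma f=f$. Put $h^0=\sigma$ on $\C[u]\otimes W_0$, and $h^0=\sigma(1-\sigma f)$ on the other
terms. For $i\ge1$ the values of $1-\sigma f$ on $\C[u]\otimes W_i$ lie in the kernel of $f$, which
equals its image by Lemma~\ref{Resolution}. Hence
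$$fh^0+h^0f=(1-\sigma f)+\sigma f=1.$$
By density this identity extends to $B_\varrho\otimes W_i$.

For $\cJ$ near $\cJ^0$ identify $W_i(\cJ)$ with $W_i(\cJ^0)$ by orthogonal projection. The map $f$
for $\cJ$ is then close in operator norm to the map for $\cJ^0$. So $Y=fh^0+h^0f$ satisfies
$\|Y-1\|\le1/2$ on $B_\varrho\otimes W_i$ for $i\ge1$. Moreover $Yf=fh^0f=fY$ on
$B_\varrho\otimes W_{i+1}$. Hence $h=Y^{-1}h^0$ satisfies \eqref{Homotopy}, with a bound that is
uniform near $\cJ^0$.

Finitely many such neighborhoods cover $\cQ$. Take $\tau'$ larger than all the radii that occur.
For holomorphic series the inclusions $H_{\tau'}\subset B_\varrho\subset H_\tau$ are bounded, and the
lemma follows.
\end{proof}

We transfer this lemma to all scales. For $j\ge0$ let $\Lambda_j$ be the set of pairs $\nu=(j,x)$
with $x\in2^{-j}(\Z+\sqrt{-1}\,\Z)^n$. Let $a_\nu^*$ be the substitution $\zeta_0\mapsto\zeta_0$,
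$\zeta_k\mapsto x_k\zeta_0+2^{-j}\zeta_k$, and put
$$(T_\nu\Psi)(u)=a_\nu^*\,\Psi(x+2^{-j}u),\qquad |g|_{\nu,\tau}=|T_\nu g|_\tau .$$
In the moving frame
\begin{equation}\label{Scaling}
(T_\nu\Psi)_\mu(u)=2^{-j|\mu|}\,\Psi_\mu(x+2^{-j}u).
\end{equation}
Thus $T_\nu f=fT_\nu$. The operator $T_\nu$ takes $W_i(\cJ)$-valued functions to
$W_i(a_\nu^*\cJ)$-valued functions, and $a_\nu^*\cJ\in\cQ$. Therefore {\it Lemma~\ref{Uniform} holds
for the norms $|\cdot|_{\nu,\tau}$, with maps $h_\nu$ and with constants independent of $\nu$}.

Fix $i$ with $1\le i\le n+1$. Let $\cM_{\nu,\tau}$ be the closure in the norm $|\cdot|_{\nu,\tau}$ of
the set of all $fv$, where $v$ is a $W_i$-valued polynomial in $y,\bar y$. We use two linear
operators:
\begin{itemize}
\item $A_\nu$ is the orthogonal projection onto $\cM_{\nu,\infty}$ for the norm
$|\cdot|_{\nu,\infty}$;
\item $G_\nu g$ is the $W_i$-valued solution of $fv=g$ with the least norm $|v|_{\nu,2}$, whenever a
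solution of finite norm exists.
\end{itemize}
Both are limits of finite least squares problems. Namely, $A_\nu$ is the strong limit of the
projections onto the spaces $\{fv:\deg v\le k\}$. Likewise $G_\nu g$ is the limit of the polynomials
$v_k$ of least norm for which $fv_k$ and $g$ have the same $k$-jet at $x$, since the closed affine
spaces defined by these jet conditions decrease to $\{v:fv=g\}$.

Let $R>3$ be a value of $\tau'$ corresponding to $\tau=2$ in Lemma~\ref{Uniform}. By
\eqref{Homotopy} we have $fh_\nu g=g$ for $g=fv$, and hence for all $g\in\cM_{\nu,R}$. So $G_\nu$ is
defined on $\cM_{\nu,R}$, and
\begin{equation}\label{GBound}
|G_\nu g|_{\nu,2}\le C|g|_{\nu,R}\qquad(g\in\cM_{\nu,R}).
\end{equation}

Choose a smooth function $\chi$ with compact support in the open unit polydisc, whose translates by
the lattice $(\Z+\sqrt{-1}\,\Z)^n$ sum to $1$. Put $\chi_\nu(y)=\chi(2^j(y-x))$. Suppose that
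$\nu=(j,x)$ and $\nu'=(j-1,x')$ satisfy $\chi_\nu\chi_{\nu'}\not\equiv0$. Their rescaled coordinates
are related by $u'=u/2+2^{j-1}(x-x')$. This map sends the polydisc of radius $R$ into the polydisc of
radius $(R+3)/2<R$. Treating $u$ and $\bar u$ as independent variables, we get
\begin{equation}\label{Neighbors}
|g|_{\nu,R}\le C|g|_{\nu',R},\qquad \cM_{\nu',R}\subset\cM_{\nu,R}.
\end{equation}
So to any family $g_\nu\in\cM_{\nu,R}$ we can attach the series
\begin{equation}\label{Series}
\Sigma\{g_\nu\}=\sum_{j=0}^\infty\ \sum_{\nu\in\Lambda_j}\ \sum_{\nu'\in\Lambda_{j-1}}
\chi_\nu\,\chi_{\nu'}\,G_\nu(g_\nu-g_{\nu'}).
\end{equation}
Here the terms with $\chi_\nu\chi_{\nu'}\equiv0$ are omitted, and $\Lambda_{-1}$ has a single element
$\nu'$, for which $\chi_{\nu'}=1$ and $g_{\nu'}=0$.

Fix a Schwartz function $\rho$ whose Fourier transform has compact support and equals $1$ near the
origin. For any function $\eta$ write $\eta_j(y)=2^{2nj}\eta(2^jy)$. For a $W_{i-1}$-valued function
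$\Psi$ we define
\begin{equation}\label{LocalD}
D^{(0)}\Psi=\Sigma\{A_\nu(\rho_j*\Psi)\}.
\end{equation}
The maps $h_\nu$ and the number $R$ do not enter this formula.

To estimate \eqref{LocalD}, call a sequence $M=(M_j)_{j\ge0}$ of nonnegative functions a
{\it majorant} if
$$M_j(y)\le(1+2^j|y-y'|)^{2n+1}M_j(y')\quad\text{for all } y,y',$$
and its norm is finite. The norm is $\|M\|=\sup_j\|M_j\|_{L^\infty}$ in the H\"older case, and
$\|M\|=\|(\sum M_j^2)^{1/2}\|_{L^p}$ in the Sobolev case. We use two standard facts of
Littlewood--Paley theory \cite{Tr}.
\begin{itemize}
\item[(LP1)] Let $\hat\eta\in C_c^\infty(\C^n\setminus0)$ and $v\in X^\sigma$. Then the functions
$$2^{j\sigma}\sup_{y'}\frac{|\eta_j*v(y')|}{(1+2^j|y-y'|)^{2n+1}}$$
form a majorant of norm at most $C\|v\|_\sigma$. For $j=0$ one may replace $\eta$ by $\rho$.
\item[(LP2)] Let $\sigma>0$, let $M$ be a majorant, and let
$|\nabla^av_j|\le C_a2^{j(a-\sigma)}M_j$ for all $a\ge0$. Then $\sum v_j$ converges in the sense of
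distributions, and $\|\sum v_j\|_\sigma\le C\|M\|$.
\end{itemize}
The first is Peetre's maximal inequality. For the second, the $k$-th dyadic block of $v_j$ is at most
$C_a2^{-j\sigma}\min(1,2^{(j-k)a})$ times the Hardy--Littlewood maximal function of $M_j$. One takes
$a>\sigma$, sums over $j$, and in the Sobolev case applies the Fefferman--Stein inequality.

The convolution $\rho_j*\Psi$ preserves the subspaces $W_i$, but it does not commute with $f$. The
convolution in the moving frame,
$$\Psi^{[j]}=\sum_\mu(\rho_j*\Psi_\mu)\,e_\mu\quad(j\ge0),\qquad\Psi^{[-1]}=0,$$
commutes with $f$, but it does not preserve these subspaces. The next lemma shows that the two are
close.

\begin{lemma}\label{Commutator}
Let $\Psi$ have values in one of the spaces $\widehat W_k$, and let $\|\Psi\|_{(t)}<\infty$. There is
a majorant $M$ with $\|M\|\le C\|\Psi\|_{(t)}$ such that, for all $\nu=(j,x)$, each of the functions
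$$\rho_j*\Psi-\Psi^{[j]},\qquad f(\rho_j*\Psi-\Psi^{[j]}),\qquad\Psi^{[j]}-\Psi^{[j-1]}$$
has $|\cdot|_{\nu,\infty}$-norm at most $2^{-jt}M_j(x)$.
\end{lemma}
\begin{proof}
By \eqref{Shift} and \eqref{Scaling}, the $\lambda$-component of $T_\nu(\rho_j*\Psi-\Psi^{[j]})$ is
$$\sum_{|\mu|>|\lambda|}2^{-j|\mu|}\big((c_{\lambda\mu}\rho)_j*\Psi_\mu\big)(x+2^{-j}u).$$
The Fourier transform of $c_{\lambda\mu}\rho$ is a derivative of $\hat\rho$ of positive order, so it
vanishes near the origin. By (LP1) with $\sigma=t-|\mu|$, this component is at most
$2^{-jt}M_j(x)(1+|u|)^{2n+1}$ for a majorant $M$ of the required norm. The same bound follows for the
second function, because $f$ is constant in the moving frame. For the third function use (LP1) with
$\eta=\rho-\rho_{-1}$, or with $\rho$ if $j=0$.

The vectors $e_\lambda(u)$ are polynomials of degree at most $r+n$. So in each case the rescaled
function $g$ has spectrum in a fixed ball, and $|g(u)|\le C2^{-jt}M_j(x)(1+|u|)^{3n+r+1}$.
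Bernstein's inequality gives
$$|g_{\beta\gamma}|\le2^{-jt}M_j(x)\,\frac{C^{|\beta|+|\gamma|+1}}{\beta!\,\gamma!}.$$
Hence $|g|_\infty\le C2^{-jt}M_j(x)$, and we absorb the constant into $M$.
\end{proof}

\begin{lemma}\label{Synthesis}
Let $t>r+i-1$, and let $\Psi$ be $W_{i-1}$-valued with $\|\Psi\|_{(t)}<\infty$. Suppose that
$g_\nu\in\cM_{\nu,R}$ and that, for some majorant $M$,
\begin{equation}\label{Approximation}
|g_\nu-\Psi^{[j]}|_{\nu,R}\le2^{-jt}M_j(x)\quad\text{for all }\nu=(j,x).
\end{equation}
Then the series $\Omega=\Sigma\{g_\nu\}$ converges, $f\Omega=\Psi$, and
$\|\Omega\|_{(t)}\le C(\|M\|+\|\Psi\|_{(t)})$.
\end{lemma}
\begin{proof}
For a pair $\nu,\nu'$ occurring in \eqref{Series} write
$$g_\nu-g_{\nu'}=(g_\nu-\Psi^{[j]})+(\Psi^{[j]}-\Psi^{[j-1]})+(\Psi^{[j-1]}-g_{\nu'}).$$
From \eqref{Approximation}, Lemma~\ref{Commutator}, \eqref{Neighbors} and \eqref{GBound} we obtain
$$|G_\nu(g_\nu-g_{\nu'})|_{\nu,2}\le2^{-jt}M'_j(x),$$
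where $M'$ is a majorant with $\|M'\|\le C(\|M\|+\|\Psi\|_{(t)})$. Let $\Omega_j$ be the $j$-th term of
\eqref{Series}. Near each point it has a bounded number of summands. Cauchy's estimates on the unit
polydisc and \eqref{Scaling} give
$$|\nabla^a(\Omega_j)_\lambda|\le C_a\,2^{j(a+|\lambda|-t)}M_j'.$$
Since $t-|\lambda|>0$, (LP2) gives the convergence and the estimate.

The sum $f\Omega_0+\dots+f\Omega_j$ telescopes to $\sum_{\nu\in\Lambda_j}\chi_\nu g_\nu$. By
\eqref{Approximation}, its $\lambda$-component differs from that of $\Psi^{[j]}$ by at most
$C2^{j(|\lambda|-t)}M_j$. As $j\to\infty$ this difference tends to zero and $\Psi^{[j]}\to\Psi$, in
the sense of distributions. Hence $f\Omega=\Psi$.
\end{proof}

We now return to $\C\P^n$. Let $D^{(\alpha)}$ be the operator \eqref{LocalD} in the chart $U_\alpha$,
applied to each coefficient of a form. Choose $\tilde\vartheta_\alpha\in C_c^\infty(U_\alpha)$ equal
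to $1$ on the support of $\vartheta_\alpha$, and put
\begin{equation}\label{GlobalD}
D\Psi=\sum_\alpha\tilde\vartheta_\alpha\,D^{(\alpha)}(\vartheta_\alpha\Psi).
\end{equation}
The preceding lemmas give the following result.

\begin{proposition}\label{Division}
Let $1\le i\le n+1$, and let $\Psi$ be a smooth $E_{i-1}$-valued form. Suppose that either
\begin{itemize}
\item[(a)] $\Psi=f\Omega$ with a smooth $E_i$-valued form $\Omega$, or
\item[(b)] $i\ge2$ and $f\Psi=0$.
\end{itemize}
Then $D\Psi$ is a smooth $E_i$-valued form and $fD\Psi=\Psi$. For every $t>r+i-1$ the norm
$\|D\Psi\|_{(t)}$ is at most $C\|\Omega\|_{(t)}$ in case {\rm(a)}, and at most $C\|\Psi\|_{(t)}$ in
case {\rm(b)}. The constant does not depend on $\cJ\in\cQ$.
\end{proposition}
\begin{proof}
Since $f$ commutes with multiplication by functions, it suffices to treat $D^{(0)}$ on $\C^n$.

In case (a) we only assume that $\|\Omega\|_{(t)}<\infty$. The functions $\rho_j*\Psi$ and
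$\rho_j*\Omega$ have polynomial growth and compact spectrum. By Bernstein's inequality, as above,
$|\rho_j*\Psi|_{\nu,\infty}$ is finite, and $f$ applied to the Taylor polynomials of $\rho_j*\Omega$
converges to $f(\rho_j*\Omega)$ in this norm. Thus $f(\rho_j*\Omega)\in\cM_{\nu,\infty}$. Since
$\Psi^{[j]}=f\Omega^{[j]}$, we get
\begin{align*}
|A_\nu(\rho_j*\Psi)-\rho_j*\Psi|_{\nu,\infty}
&\le|f(\rho_j*\Omega)-\rho_j*\Psi|_{\nu,\infty}\\
&\le|f(\rho_j*\Omega-\Omega^{[j]})|_{\nu,\infty}+|\Psi^{[j]}-\rho_j*\Psi|_{\nu,\infty}.
\end{align*}
By Lemma~\ref{Commutator}, the family $g_\nu=A_\nu(\rho_j*\Psi)$ satisfies \eqref{Approximation} with
$\|M\|\le C\|\Omega\|_{(t)}$. Lemma~\ref{Synthesis} gives the equation and the estimate.

In case (b) take the maps $h_\nu$ of Lemma~\ref{Uniform} for $\tau=R$, and put
$g_\nu=fh_\nu(\rho_j*\Psi)\in\cM_{\nu,R}$. Since $f\Psi^{[j]}=0$, identity \eqref{Homotopy} gives
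$$\rho_j*\Psi-g_\nu=h_\nu f(\rho_j*\Psi)=h_\nu f(\rho_j*\Psi-\Psi^{[j]}).$$
By Lemma~\ref{Commutator}, condition \eqref{Approximation} holds with $\|M\|\le C\|\Psi\|_{(t)}$.
Lemma~\ref{Synthesis} produces $\Omega$ with $f\Omega=\Psi$ and $\|\Omega\|_{(t)}\le C\|\Psi\|_{(t)}$.
Now case (a) applies.

The operator $D$ does not depend on $t$. Hence $D\Psi$ is smooth.
\end{proof}

\section{Projection onto cohomology.}\label{Projection}

In this section we combine the operators $K$ and $D$. Let $\cT$ be the space of smooth $(0,*)$-forms
with values in $\bigoplus E_i$. An $E_i$-valued $(0,j)$-form is given degree $j-i$. From now on
$\Psi_i$ denotes the $E_i$-component of $\Psi\in\cT$. On $E_i$-valued forms put
$$\dbar_E=(-1)^i\dbar,\qquad K_E=(-1)^iK,$$
and let $f=0$ on $E_0$. Then $f\dbar_E=-\dbar_Ef$, so $\nabla_E=\dbar_E+f$ is a differential of degree
one. By Lemma~\ref{Resolution} and Dolbeault's theorem,
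\begin{equation}\label{Hyper}
H^q(\cT,\nabla_E)\cong H^q(\C\P^n,\cF).
\end{equation}

Let $\cH=\Pi\cT$. This space is finite-dimensional. The operators $fK_E$ and $K_Ef$ lower the index
$i$, so they are nilpotent, and the following inverses are finite sums:
$$\iota=(1+K_Ef)^{-1}\big|_{\cH},\qquad\pi=\Pi(1+fK_E)^{-1},$$
$$K'=K_E(1+fK_E)^{-1},\qquad d=\Pi f\iota .$$
The homological perturbation lemma (see \cite{Cr}), applied to \eqref{Side} and the perturbation $f$,
states that $d$ is a differential of degree one on $\cH$ and that
\begin{equation}\label{Perturbation}
\nabla_E\iota=\iota d,\qquad\pi\nabla_E=d\pi,\qquad\pi\iota=1,\qquad
1-\iota\pi=\nabla_EK'+K'\nabla_E.
\end{equation}
Give $\cH$ the Hermitian norm induced by the norms of $\widehat W_i$ and the Fubini--Study
$L^2$-norm. Let $d^+$ be the Moore--Penrose inverse of the matrix $d$. Then $\varpi=1-dd^+-d^+d$ is
the orthogonal projection onto $\ker d\ominus\operatorname{im}d$. Put
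$$\widehat I=K'+\iota\,d^+\pi,\qquad\widehat L=\iota\,\varpi\,\pi .$$
From \eqref{Perturbation} we obtain
\begin{equation}\label{Total}
1=\nabla_E\widehat I+\widehat I\,\nabla_E+\widehat L,\qquad
\nabla_E\widehat L=\widehat L\,\nabla_E=0.
\end{equation}

It remains to lift a closed residual current to $\cT$.

\begin{lemma}\label{Lift}
For $\Phi\in\cZ^q$ the formulas
\begin{equation}\label{Chain}
\Phi_0=\Phi,\qquad\Phi_i=-D\,\dbar_E\Phi_{i-1}\quad(i=1,\dots,n-q)
\end{equation}
define smooth forms, and $\widehat\Phi=\Phi_0+\dots+\Phi_{n-q}$ satisfies $\nabla_E\widehat\Phi=0$.
\end{lemma}
\begin{proof}
By \eqref{Closed} and Proposition~\ref{Division}(a), $f\Phi_1=-\dbar_E\Phi_0$. If
$f\Phi_i=-\dbar_E\Phi_{i-1}$, then $f\dbar_E\Phi_i=-\dbar_Ef\Phi_i=0$. So
Proposition~\ref{Division}(b) gives $f\Phi_{i+1}=-\dbar_E\Phi_i$. The last form $\Phi_{n-q}$ has type
$(0,n)$ and is $\dbar$-closed.
\end{proof}

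The operators of Theorem~\ref{Main} are
\begin{equation}\label{Operators}
I_q[\Phi]=(\widehat I\,\widehat\Phi)_0,\qquad
L_q[\Phi]=(\widehat L\,\widehat\Phi)_0,\qquad
\Theta_q[\Phi]=(\widehat I\,\widehat\Phi)_1 .
\end{equation}

\begin{proposition}\label{Projector}
The operators \eqref{Operators} have properties {\rm(i)} and {\rm(ii)} of Theorem~\ref{Main}.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lift} and \eqref{Total},
$\widehat\Phi=\nabla_E\widehat I\,\widehat\Phi+\widehat L\,\widehat\Phi$, and all terms are smooth.
The $E_0$-component of this identity is \eqref{Decomposition}. The $E_0$-component of
$\nabla_E\widehat L\,\widehat\Phi=0$ shows that $L_q[\Phi]\in\cZ^q$.

By Proposition~\ref{Division}(b), for each $j$ the complex of smooth $(0,j)$-forms with values in
$E_\bullet$ is a resolution of the space of residual $(0,j)$-currents. Hence $\Psi\mapsto\Psi_0$
induces an isomorphism of $H^q(\cT,\nabla_E)$ onto the quotient of $\cZ^q$ by the $\dbar$-exact
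currents. In particular the class of $\widehat\Phi$ is determined by the class of $\Phi$. As
$\widehat L\,\nabla_E=0$, the form $L_q[\Phi]$ depends only on the class of $\Phi$. By
\eqref{Decomposition} it belongs to this class. Therefore $L_q^2=L_q$, and the kernel of $L_q$
consists exactly of the $\dbar$-exact currents. Its rank is given by \eqref{Hyper}.

Let $SU(n+1)$ act on $\cT$ through its action on $\cO(k)$-valued forms, and trivially on the spaces
$W_i$. Call a form finite if its orbit spans a finite-dimensional space. The forms in $\cH$ are
finite. The operator $K$ preserves finiteness because it is equivariant, and $f$ does because it
multiplies by polynomials. So all forms in $\iota\cH$ are finite. Their coefficients on the sphere
are therefore finite sums of spherical harmonics.
\end{proof}

If the support of $\cF$ is a proper subvariety, the projection can also be written without $D$.
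Andersson and Wulcan \cite{AW} attach to the resolution \eqref{Complex} currents $U$ and
$\mathsf R$. With signs adjusted to our conventions they satisfy $\nabla_EU+U\nabla_E=1-\mathsf R$,
and the residue current $\mathsf R$ vanishes on $E_i$ for $i\ge1$. So
$\widehat\Phi-\mathsf R\Phi=\nabla_E(U\widehat\Phi)$. The operator $\widehat L$ has a smooth kernel,
so the identity $\widehat L\,\nabla_E=0$ extends to currents. Thus
\begin{equation}\label{Residue}
L_q[\Phi]=\big(\iota\,\varpi\,\pi(\mathsf R\Phi)\big)_0 .
\end{equation}
This formula is not used below.

\section{Estimates.}\label{Estimates}

We first estimate the operators \eqref{Operators}, keeping track of their dependence on $\cJ$.

\begin{proposition}\label{MainEstimate}
Let $s>r+2(n-q)-1$. Then \eqref{Estimate} holds with $C=C_0(1+\|d^+\|)$, where $C_0$ does not depend
on $\cJ\in\cQ$.
\end{proposition}
\begin{proof}
For $\Psi\in\cT$ put $\mathsf N_s(\Psi)=\sum_i\|\Psi_i\|_{(s-i)}$. The assumption on $s$ gives
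$s-i>r+i-1$ for $1\le i\le n-q$. So Proposition~\ref{Division} and \eqref{Trivial}, applied to
\eqref{Chain}, give
$$\|\Phi_1\|_{(s-1)}\le C[\Omega]_{s-1},\qquad
\|\Phi_i\|_{(s-i)}\le C\|\Phi_{i-1}\|_{(s-i+1)}\quad(i\ge2).$$
Hence $\mathsf N_s(\widehat\Phi)\le C(\|\Phi\|_s+[\Omega]_{s-1})$.

By Proposition~\ref{Koppelman} and \eqref{Trivial}, for every $t$,
$$\mathsf N_{t+1}(K_E\Psi)\le C\,\mathsf N_t(\Psi),\qquad
\mathsf N_t(f\Psi)\le C\,\mathsf N_{t+1}(\Psi).$$
Thus $fK_E$ and $K_Ef$ are bounded in each norm $\mathsf N_t$. It follows that $K'$ is bounded from
$\mathsf N_s$ to $\mathsf N_{s+1}$, and that $\pi:\cT\to\cH$ and $\iota:\cH\to\cT$ are bounded for
each $\mathsf N_t$. These bounds do not depend on $\cJ$, since $K$, $\Pi$ and $f$ are restrictions of
fixed operators on $\widehat W_i$-valued forms. Therefore
$$\mathsf N_{s+1}(\widehat I\,\widehat\Phi)+\mathsf N_s(\widehat L\,\widehat\Phi)
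\le C(1+\|d^+\|)\,\mathsf N_s(\widehat\Phi).$$
The left-hand side dominates the left-hand side of \eqref{Estimate}.
\end{proof}

The next two lemmas allow us to remove $\Omega$ from the estimate. For a form $\Psi$ of the kind
$P\cdot\Omega$, let $\langle\Psi\rangle_t$ be the infimum of $[\Omega]_t$ over all smooth $\Omega$
with $\Psi=P\cdot\Omega$.

\begin{lemma}\label{FixedLoss}
Let $t_0=r+2n$. There is $t_1\ge t_0$, depending on $\cJ$ and the scale $X$, such that
$\langle\Psi\rangle_{t_0+k}\le C_k\|\Psi\|_{t_1+k}$ for all such $\Psi$ and all integers $k\ge0$.
\end{lemma}
\begin{proof}
For each $k$, the inequality for forms follows from the inequality for sections, by a partition of
unity. By Malgrange's theorem \cite[Ch.~VI]{Ma}, a module of smooth functions generated by finitely
many analytic vector functions is closed. So $\Omega\mapsto P\cdot\Omega$ has closed range in
$C^\infty$. The open mapping theorem gives the case $k=0$ for some $t_1$.

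Suppose the inequality holds for $k$, and let $\Psi=P\cdot\Omega$ be a section. Then $\Psi\in\cZ^0$
is exact, so $\Psi=P\cdot\Theta_0[\Psi]$ by Proposition~\ref{Projector}. By
Proposition~\ref{MainEstimate} with $q=0$ and the inductive assumption,
$$\langle\Psi\rangle_{t_0+k+1}\le C\big(\|\Psi\|_{t_0+k+1}+\langle\dbar\Psi\rangle_{t_0+k}\big)
\le C\|\Psi\|_{t_1+k+1}.\qedhere$$
\end{proof}

\begin{lemma}\label{Hardy}
Let $1<p<\infty$, $p\ne2$, and let $F$ be a holomorphic polynomial on $\C^n$ of degree at most $r$.
For $g\in C_c^\infty(\C^n)$ and integers $k\ge|\gamma|$,
$$\|g\,\partial^\gamma F\|_{W^{k-|\gamma|,p}}\le C(n,r,k,p)\,\|gF\|_{W^{k,p}}.$$
\end{lemma}
\begin{proof}
By induction it suffices to treat $\partial^\gamma=\partial_1$. Consider a complex line parallel to
the $y_1$-axis. If $F$ vanishes identically on it, so does $\partial_1F$. Otherwise, on this line,
$$g\,\partial_1F=\sum_j\frac{gF}{y_1-a_j},$$
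where the $a_j$ are the zeros of $F$, at most $r$ in number. Hardy's inequality in the plane states
that
$$\|v/(y_1-a)\|_{L^p(\C)}\le\frac p{|p-2|}\,\|\nabla v\|_{L^p(\C)}
\quad\text{if } v\in C_c^\infty(\C),\ v(a)=0.$$
Integrating over the remaining variables we get $\|g\,\partial_1F\|_{L^p}\le C\|gF\|_{W^{1,p}}$.

Apply this with $g$ replaced by its antiholomorphic derivatives of order at most $k-1$. These
derivatives commute with multiplication by $F$ and by $\partial_1F$. So all antiholomorphic
derivatives of $g\,\partial_1F$ of order at most $k-1$ are bounded in $L^p$ by $C\|gF\|_{W^{k,p}}$.
By the Mikhlin multiplier theorem they control the $W^{k-1,p}$-norm.
\end{proof}

\section{Proofs of the theorems.}\label{Proofs}

\begin{proof}[Proof of Theorem~\ref{Main}]
Items (i) and (ii) are Proposition~\ref{Projector}, and item (iii) follows from
Proposition~\ref{MainEstimate}.

For item (iv) we must bound $\|d^+\|$. By Lemma~\ref{Resolution}, the space $\cH$ and the matrix $d$
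depend continuously on $\cJ$. By \eqref{Hyper} and \eqref{Perturbation},
$$\dim\cH-2\operatorname{rank}d=\sum_j\dim H^j(\C\P^n,\cF).$$
So $d$ has constant rank on a set where these dimensions are constant. On such a set $d^+$ is
continuous, and it is bounded if the set is compact. If $\ell\ge r-1$, then \eqref{Regular} gives
$H^j(\C\P^n,\cF)=0$ for $j\ge1$, and $\dim H^0(\C\P^n,\cF)$ is given by the Hilbert polynomial. So we
may take the whole of $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tame}]
For (i), take the infimum over $\Omega$ in \eqref{Estimate}. Let $k\ge0$ be the least integer with
$t_0+k\ge s-1$; then $k\le s$. By Lemma~\ref{FixedLoss},
$\langle\dbar\Phi\rangle_{s-1}\le C\|\Phi\|_{t_1+k+1}$. So we may take $c=t_1+1$.

In (ii), the set $\cQ$ is the projective space of forms of degree $r$, and the dimensions of the
groups $H^j(V,\cO_V(\ell))$ are constant on it. If $q=n$, then $\Omega=0$. If $q<n$, then $s-1>r$, and
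Lemma~\ref{Hardy} applied to the coefficients of $\vartheta_\alpha\Omega$ gives
$$[\Omega]_{s-1}\le C\|\dbar\Phi\|_{s-1}\le C\|\Phi\|_s$$
with constants independent of $V$. It remains to use items (iii) and (iv) of Theorem~\ref{Main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
We work in the chart $U_0=\C^3$. Let $\theta\in C_c^\infty(\C^3)$ equal $1$ near the origin, and let
$0<\delta\le1$.

(i) The curve $V$ consists of $r$ lines through the origin. Let $\kappa$ be a smooth function on
$\C^3\setminus0$, constant on complex lines through the origin, equal to $1$ near one line of $V$ and
to $0$ near the others. Put
$$w=y_1^{r-2}\kappa,\qquad\theta^\delta(y)=\theta(y/\delta),\qquad
\Phi^\delta=w\,\dbar\theta^\delta .$$
The form $\dbar\Phi^1=\dbar w\wedge\dbar\theta$ vanishes near $V$. So it equals
$(y_1^r-y_2^r)\Omega'+y_3\Omega''$ with smooth compactly supported $\Omega',\Omega''$. Both
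polynomials come from $J_r$ and are homogeneous in $y$. Rescaling, we get
$\dbar\Phi^\delta=P\cdot\Omega^\delta$, where the coefficients of $\Phi^\delta$ and of
$\sum_k\partial^\gamma F^{(0)}_k\,\Omega_k^\delta$ have the forms
$$\delta^{r-3}g(y/\delta)\qquad\text{and}\qquad\delta^{r-4-|\gamma|}g(y/\delta)$$
respectively, with fixed functions $g\in C_c^\infty(\C^3)$. The $j$-th dyadic block of $g(y/\delta)$
is at most $C_a\min((2^j\delta)^6,(2^j\delta)^{-a})$ for every $a$. Hence
$\|g(y/\delta)\|_\sigma\le C\max(\delta^{-\sigma},\delta^6)$ for every real $\sigma$. Since
$|\gamma|\le r$, we obtain
$$\|\Phi^\delta\|_s+[\Omega^\delta]_{s-1}\le C(\delta^{r-3-s}+\delta^2)\to0
\quad\text{as }\delta\to0.$$

The difference
$\Phi^1-\Phi^\delta=\dbar\big(w(\theta-\theta^\delta)\big)-(\theta-\theta^\delta)\dbar w$ is
$\dbar$-exact, since its last term vanishes near $V$. So $L_1[\Phi^\delta]=L_1[\Phi^1]$. If
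\eqref{Estimate} held, we would get $L_1[\Phi^1]=0$. Then the smooth function $\psi=I_1[\Phi^1]$
would satisfy $\dbar\psi=\Phi^1$ at the points of $V$. On each projective line of $V$ the function
$\psi-w\theta$ would be holomorphic, hence constant. Take the part of the Taylor series of $\psi$ at
$0$ that is holomorphic and homogeneous of degree $r-2$, and restrict it to the plane $y_3=0$. It is
a binary form of degree $r-2$ that vanishes on $r-1$ lines of $V$ but not on the remaining one. This
is impossible.

(ii) Let $k$ be the integer with $k-1<s<k$. Put $F=y_1y_2$ and
$$\Phi=\dbar(\theta\,\bar F^k\bar y_1\,d\bar y_2)=\bar F^k\omega,\qquad
\omega=\big(\bar y_1\dbar\theta+(k+1)\theta\,d\bar y_1\big)\wedge d\bar y_2 .$$
Let $\kappa\in C_c^\infty(\C)$ equal $1$ near zero, and put $\Phi^\delta=\kappa(F/\delta)\Phi$. The
difference $\Phi-\Phi^\delta$ is a smooth multiple of $F$, so these forms define the same residual
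current. We have $\dbar\Phi^\delta=F\Omega^\delta$ with
$$\Omega^\delta=\delta^{k-2}\kappa_1(F/\delta)\,d\bar F\wedge\omega,\qquad
\kappa_1(t)=\frac{\bar t^{\,k}}{t}\,\frac{\partial\kappa}{\partial\bar t}\in C_c^\infty(\C).$$
It follows that
$$\|\Phi^\delta\|_s+[\Omega^\delta]_{s-1}
\le C\big(\|\Phi^\delta\|_s+\|\Omega^\delta\|_{s-2}\big)\le C\delta^{k-s}\to0 .$$
Since $s+1>k$, estimate \eqref{Estimate} gives $I_2[\Phi^\delta]\to0$ in $C^k$.

Suppose that $\psi=I_2[\Phi]$ differs from each $I_2[\Phi^\delta]$ by a smooth multiple of $F$.
Antiholomorphic derivatives of such a multiple vanish on $V$. So all antiholomorphic derivatives of
order at most $k$ of the coefficients of $\psi$ vanish on $V$. Let $\psi^a$ be the part of the Taylor
series of $\psi$ at $0$ that contains only the variables $\bar y$. It is then divisible by
$\bar y_1^{k+1}$ and by $\bar y_2^{k+1}$. Thus $\dbar\psi^a$ has order at least $2k+1$.

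On the other hand $L_2[\Phi]=0$, since $\Phi$ is exact. So \eqref{Decomposition} gives
$$\dbar\psi^a=(k+1)\bar F^k\,d\bar y_1\wedge d\bar y_2,$$
which has order $2k$. This contradiction completes the proof.
\end{proof}

\end{document}
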